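\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*\textup{)},leftmargin=7mm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\ip}{[1/p]}
\newcommand{\f}{\mathbf f}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calG}{\mathcal G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
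\newcommand{\calV}{\mathcal V}
\newcommand{\hG}{\widehat G}
\newcommand{\hn}{\widehat{\mathfrak n}}
\newcommand{\rH}{\mathrm H}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\xtw}{\mathbin{\widetilde\times}}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\DTM}{DTM}
\DeclareMathOperator{\MTM}{MTM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hk}{Hk}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Integral motives on Witt vector affine flag varieties]{Integral motives on Witt vector affine flag varieties: the Satake equivalence without inverting $p$}
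\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the motivic Satake equivalence for the Witt vector affine Grassmannian of a split reductive group to motives with $\Z$-coefficients. Mixed Tate motives on the Hecke stack are monoidally equivalent to representations of the dual group in which the raising operators are infinitely $p$-divisible. Unless the group is a torus, ordinary representations are obtained exactly when $p$ is invertible in the coefficients. We also determine all $p$-torsion motives on parahoric Hecke stacks: they are the representations of the Bruhat order, and convolution is given by the Demazure product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $K/\Q_p$ be a finite extension with ring of integers $\calO$ and residue field $k$. Let $G$ be a split reductive group with Borel pair $T\subset B$. The spherical Hecke algebra of $G(K)$ has two quite different descriptions, depending on the coefficients. Over $\Z[p^{\pm1/2}]$, the Satake isomorphism identifies it with the representation ring of the Langlands dual group $\hG$. Over $\F_p$, it is the algebra of the monoid $X_*(T)^-$ of antidominant cocharacters, by a theorem of Herzig \cite{Her}.

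The first description is categorified by sheaves on the Witt vector affine Grassmannian $\Gr$ of Zhu \cite{Zhu} and Bhatt--Scholze \cite{BS}. This was shown in \cite{Zhu} for $\overline\Q_\ell$-sheaves, and by Yu \cite{Yu} for $\Z_\ell$-sheaves with $\ell\ne p$. Richarz and Scholbach \cite{RS2} removed the choice of $\ell$. Writing $\Hk=L^+G\bsl LG/L^+G$, they construct an equivalence
\begin{equation}\label{eq:RS}
\MTM(\Hk;\overline\Q)\simeq\Rep_{\overline\Q}(\hG_1)
\end{equation}
between mixed Tate motives and representations of Deligne's extended dual group $\hG_1=\hG\rtimes\Gm$. Van den Hove \cite{vdH} extended \eqref{eq:RS} to \'etale motives with $\Z\ip$-coefficients and to quasi-split groups. Scholze \cite{Sch} gave a version in Fargues--Fontaine geometry.

All these results invert $p$. In equal characteristic this is unnecessary: Cass, van den Hove and Scholbach \cite{CvdHS} prove the analogue of \eqref{eq:RS} for Nisnevich motives with $\Z$-coefficients. The difficulty in mixed characteristic is that $\Gr$ exists only as a perfect ind-scheme. Motives on it have been treated through finite type models, and these give the same category only after inverting $p$, see \cite{EK} and \cite{DHW}.

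A perfect scheme nevertheless has a category of integral motives, like any other scheme. The goal of this paper is to determine the resulting $\Z$-linear Satake category. It turns out to combine both descriptions of the Hecke algebra.

\subsection{Results}
For a quasi-compact and quasi-separated $k$-scheme $X$, let $\DM(X)$ be the $\infty$-category of Nisnevich motives with $\Z$-coefficients. On perfect schemes, purity fails for these categories. Proper base change survives, and this suffices to define convolution. All motives on ind-schemes are taken to have quasi-compact support.

Our first result concerns arbitrary motives, not only Tate motives, and arbitrary parahoric level. A motive $M$ is \emph{$p$-torsion} if $M\ip=0$. Let $W$ be the Iwahori--Weyl group.

\begin{theo}[Theorem \ref{theo:torsion}]\label{intro:torsion}
Let $\calP_\f\subset LG$ be a standard parahoric subgroup. The $\infty$-category of $p$-torsion motives on $\calP_\f\bsl LG/\calP_\f$ is equivalent to the category of finitely supported functors from the Bruhat poset $W_\f\bsl W/W_\f$ to $p$-torsion motives over $k$. Constant $p$-torsion motives on Schubert varieties convolve according to the Demazure product.
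\end{theo}

Next we show that the basic structures behind \eqref{eq:RS} exist over $\Z$.

\begin{theo}[Theorem \ref{theo:comparison}, Proposition \ref{prop:t}]\label{intro:comparison}
The stratification of $\Gr$ by $L^+G$-orbits is Whitney--Tate with $\Z$-coefficients. The category $\DTM(\Hk)$ of equivariant stratified Tate motives is stable under convolution, and it has a motivic t-structure with heart $\MTM(\Hk)$. It is monoidally equivalent to its analogue for the perfection of the power series affine Grassmannian.
\end{theo}

Let $\hn$ be the Lie algebra over $\Q$ of the unipotent radical of the Borel subgroup of $\hG$. A \emph{divisible representation} is an $X_*(T)$-graded mixed Tate motive $E$ over $k$, with an action of $\hG$ on $E\ip$ and a lift of $\hn E_\Q$ to $E\otimes\Zp$. It is subject to a condition on weights, see Definition \ref{defi:div}. If $E$ has no $p$-torsion, the lift and the condition just say that $\hn E_\Q\subset E\otimes\Zp$. Our main theorem is the following.

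\begin{theo}[Theorem \ref{theo:main}]\label{intro:main}
Total cohomology induces an equivalence of $\Z$-linear abelian monoidal categories
\[
\MTM(\Hk)\;\simeq\;\Rep^\dv_{\hG}\big(\MTM(k)\big).
\]
\end{theo}

With $\overline\Q$-coefficients this gives back \eqref{eq:RS}. With $\Z\ip$-coefficients it is a Nisnevich version of the split case of \cite{vdH}. One might have hoped for ordinary representations of $\hG$ over $\Z$, as in \cite{CvdHS}. That statement is false.

\begin{coro}[Corollary \ref{coro:coefficients}]
Let $\Lambda$ be a commutative ring, and assume that $G$ is not a torus. There is a $\Lambda$-linear monoidal equivalence $\MTM(\Hk;\Lambda)\simeq\Rep_{\hG}(\MTM(k;\Lambda))$ if and only if $p\in\Lambda^\times$. If $p$ is nilpotent in $\Lambda$, then $\MTM(\Hk;\Lambda)$ is the category of $(X_*(T)^-\times\Z)$-graded $\Lambda$-modules supported on finitely many cocharacters.
\end{coro}

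For example, let $G=\mathrm{PGL}_2$, with dominant cocharacters $0,1,2,\dots$. The intersection motives $I_\mu$ with $\Zp$-coefficients satisfy $I_1\star I_1\cong I_2\oplus (I_0\otimes\Q)(-1)$. The second summand is the missing piece of the Clebsch--Gordan rule modulo $p$.

Several ideas below come from earlier work. Theorem \ref{intro:comparison} uses the family of affine Grassmannians introduced by Bando \cite{Ban}, who compared its two fibres for \'etale sheaves. Bartling and \c{C}ilo\u{g}lu \cite{BC} extended his comparison to constructible \'etale motives with $\Z\ip$-coefficients; see also \cite{YZ}. We replace their use of local acyclicity and nearby cycles by homotopy invariance, which works integrally. The induction in Lemma \ref{lemm:costandard} follows Soergel--Wendt \cite{SW} and \cite{RS2}. Away from $p$, the dual group is imported from \cite{CvdHS}.

The behaviour of constant motives in Theorem \ref{intro:torsion} has a precedent for \'etale $\F_p$-sheaves. In equal characteristic, Cass \cite{Cas} showed that the simple perverse $\F_p$-sheaves are constant on Schubert varieties, and that a monoid takes the place of $\hG$. Cass and Xu \cite{CX} use constant \'etale sheaves in mixed characteristic as well. Those sheaves are not homotopy invariant, and our proofs do not use them.

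As in \cite{RS2}, we treat only split groups. We do not give a Langlands dual description of the derived category away from $p$.

\section{Integral motives on perfect schemes}

\subsection{Recollections}
All schemes are quasi-compact and quasi-separated over $k$. We let $\DM(X)$ be the category of modules in $\SH(X)$ over the motivic cohomology spectrum \cite{Spi}. We use the following facts, see \cite{CD} and \cite[Appendix~C]{Hoy}.

\begin{enumerate}
\item $\DM(X)$ is compactly generated, and pullbacks preserve compact objects. Hence all functors $f_*$ preserve colimits.
\item Nisnevich descent, localization, homotopy invariance, the projective bundle formula and smooth base change hold. Finitely presented proper maps satisfy base change and the projection formula.
\item (Continuity.) Let $X=\lim X_n$ with affine transition maps. Then $\DM(X)$ is generated by pullbacks of compact objects on the $X_n$. For $C,M\in\DM(X_n)$ with $C$ compact, $\map(C|_X,M|_X)=\colim_m\map(C|_{X_m},M|_{X_m})$. Here $\map$ denotes the mapping spectrum.
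\item After inverting $p$, pullback along a universal homeomorphism is an equivalence \cite{EK}.
\end{enumerate}

The category $\DTM(X)$ of Tate motives is generated by the $\Z(n)$ under shifts and colimits. For $N\in\DM(k)$, its pullback to $X$ is denoted by $N_X$ or $N$ and is called \emph{constant}. Pushforwards along closed immersions are dropped from the notation.

For a cocomplete stable category $\calC$, we write $\calC_\tor$, $\calC\ip$, $\calC_{(p)}$ and $\calC_\Q$ for the full subcategories of $p$-torsion, $\Z\ip$-local, $p$-local and rational objects. Every object lies in a fibre sequence
\[
M\to M\ip\to M/p^\infty
\]
whose last term is $p$-torsion.

The objects $\Z(n)$ generate a t-structure on $\DTM(k)$, with heart $\MTM(k)$. We equip the heart with the truncated tensor product. By Quillen's computation of $K_*(k)$ and by \cite{GL}, we have $\rH^i(k,\Zp(n))=0$ for $(i,n)\neq(0,0)$. Hence $\MTM(k)_{(p)}$ is the category of graded $\Zp$-modules, and $\DTM(k)_{(p)}$ is its derived category.

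\subsection{Base change}
From now on $\A^n$, $\PP^1$ and $\Gm$ denote the perfections of the usual schemes, and $\A^\infty=\lim\A^n$. A map of perfect schemes is \emph{perfectly proper} if it is a base change of the perfection of a proper map of finite type $k$-schemes. A map $Y'\to Y$ is a \emph{fibration} if, Nisnevich locally on $Y$, it is a projection $F\times Y\to Y$, where $F$ is a limit of smooth $k$-schemes along affine maps.

\begin{lemm}\label{lemm:basechange}
\begin{enumerate}
\item If $f\colon X\to Y$ is perfectly proper, then $f_*$ commutes with base change and satisfies the projection formula.
\item If $g\colon Y'\to Y$ is a fibration, then $g^*$ commutes with all functors $f_*$.
\end{enumerate}
\end{lemm}

\begin{proof}
For i), write $X=\lim X_n$ with $f_n\colon X_n\to Y$ proper and finitely presented. Both assertions are compatible with colimits, so we may check them on motives $M|_X$ with $M\in\DM(X_n)$. By continuity, $f_*(M|_X)=\colim_m f_{m*}(M|_{X_m})$, and likewise after base change. So the assertions follow from those for the $f_m$.

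For ii), we may assume that $g$ is a limit of smooth maps $g_m\colon Y_m\to Y$. Test the base change map against the pullback of a compact object on some $Y_n$. By continuity, we get the colimit of the corresponding maps for the $g_m$, which are isomorphisms.
\end{proof}

By i) and localization, we may define $f_!=\bar f_*j_!$ in the usual way whenever $f$ is an open immersion $j$ followed by a perfectly proper map $\bar f$. The next computation governs everything that happens at $p$.

\begin{lemm}\label{lemm:line}
Let $Y$ be perfect, let $M\in\DM(Y)$, and put $M^\dagger=M\ip(-1)[-2]$. Write $q$ for the projections to $Y$.
\begin{enumerate}
\item The motive $q_*q^*M$ is $M$ for $\A^n_Y$ with $n\le\infty$. It is $M\oplus M^\dagger$ for $\PP^1_Y$, and $M\oplus M^\dagger[1]$ for $\Gm\times Y$.
\item For $\A^n_Y$ with $1\le n<\infty$, we have $q_!q^*M=M\ip(-n)[-2n]$.
\item Let $u\colon\A^1_Y\to\PP^1_Y$ be the inclusion and $i$ the section at infinity. There is a fibre sequence $i_*M^\dagger\to q^*M\to u_*q^*M$, compatible with base change in $Y$.
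\end{enumerate}
\end{lemm}

\begin{proof}
The scheme $\A^n_Y$ is a limit of ordinary affine spaces over $Y$, so the first claim follows from continuity. The scheme $\PP^1_Y$ is the limit of the ordinary projective line along the $p$-th power map. This map multiplies $c_1(\calO(1))$ by $p$, so it acts on $M\oplus M(-1)[-2]$ by $(1,p)$. The colimit is $M\oplus M^\dagger$. The case of $\Gm$ follows by Mayer--Vietoris.

Now apply $q_*$ to the two localization sequences for $i$ and $u$. This gives ii) for $n=1$, hence for all $n$. It also gives $i^!q^*M=M^\dagger$, which proves iii).
\end{proof}

\subsection{Acyclicity and gluing}
A map $f\colon X\to Y$ of perfect schemes is \emph{$p$-acyclic} if $M\to f_*f^*M$ is an isomorphism for all $p$-torsion motives $M$, and the same holds after any perfect base change. This property is stable under composition and is Nisnevich local on $Y$. If $g$ and $fg$ are $p$-acyclic, so is $f$. For perfectly proper $f$, it can be checked over the strata of a finite stratification of $Y$, by localization and base change.

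\begin{lemm}\label{lemm:acyclic}
Let $H$ be the perfection of a split reductive $k$-group, with Borel subgroup $B_H$. The following schemes are $p$-acyclic over $k$:
\begin{enumerate}
\item every non-empty closed union $F$ of Bruhat cells in $H/B_H$;
\item the scheme $H\times\A^\infty$.
\end{enumerate}
\end{lemm}

\begin{proof}
The scheme $F$ is perfectly proper and has exactly one cell of dimension zero. By Lemma \ref{lemm:line} ii), the other cells contribute nothing to $q_!q^*M$ if $M$ is $p$-torsion. So restriction to the zero-dimensional cell is an isomorphism $q_*q^*M\to M$, and it is inverse to the unit.

The map $H\to H/B_H$ is Zariski locally trivial with fibre $\Gm^r\times\A^n$. So ii) follows from i) and Lemma \ref{lemm:line} i).
\end{proof}

\begin{lemm}\label{lemm:gluing}
Let $F\colon\calC\to\calC'$ be a colimit-preserving functor between cocomplete stable $\infty$-categories. Assume that $\map(M,N)\to\map(FM,FN)$ is an equivalence whenever $N$ is $p$-torsion, and that $\calC_\tor\to\calC'_\tor$ is essentially surjective. Then
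\[
\calC\simeq\calC\ip\times_{\calC'\ip}\calC'.
\]
\end{lemm}

\begin{proof}
For $M,M'\in\calC$, the fibre of $\map(M,M')\to\map(M,M'\ip)$ is the mapping spectrum into a $p$-torsion object. It is therefore unchanged by $F$, which gives full faithfulness.

Let $A\in\calC\ip$ and $M'\in\calC'$ be given, with $FA\cong M'\ip$. The map $FA\to M'/p^\infty$ lifts to a map $A\to N$ with $N\in\calC_\tor$. Its fibre maps to the pair $(A,M')$.
\end{proof}

\section{Motives on Witt vector affine flag varieties}

\subsection{Loop groups in a family}
Fix a uniformizer $\varpi\in\calO$, and let $a$ be the coordinate on $\A^1$. For a perfect $k[a]$-algebra $R$, put
\[
\mathbb W(R)=W_\calO(R)[[t]]/(\varpi+[a]t).
\]
This ring is $t$-adically complete and $t$-torsion free, with $\mathbb W(R)/t=R$ \cite[\S2.2]{Ban}. It equals $R[[t]]$ if $a=0$, and $W_\calO(R)$ if $a=1$.

Let $\f$ be a facet in the closure of the base alcove, and let $\calG_\f$ be its parahoric group scheme over $\calO[t]$, as in \cite{PZ}. Define
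\[
LG(R)=G(\mathbb W(R)[1/t]),\qquad\calP_\f(R)=\calG_\f(\mathbb W(R)),\qquad\Fl_\f=(LG/\calP_\f)^{\text{\'et}}.
\]
Then $\Fl_\f$ is ind-perfectly projective over $\A^1$, by \cite[Theorem~3.26]{Ban} and \cite[\S2]{BC}. Its fibre at $1$ is the Witt vector affine flag variety. Its fibre at $0$ is the perfection of the power series affine flag variety.

In this section the base $S$ is either $\A^1$ or one of the points $0$ and $1$. For the base alcove we write $\calB$ and $\Fl$, and for the origin $L^+G$ and $\Gr$. Let $H_\f$ be the perfection of the reductive quotient of $\calG_\f\otimes k$.

\begin{lemm}\label{lemm:geometry}
\begin{enumerate}
\item As an $S$-scheme, $\calP_\f\cong H_\f\times\A^\infty\times S$.
\item The $\calB$-orbits $j_w\colon C_w\to\Fl_\f$, for $w\in W/W_\f$, form a stratification whose closure order is the Bruhat order. If $w$ is minimal in its coset, there is a product of affine root groups $U_w\cong\A^{\ell(w)}_S$ in $\calB$ such that $U_w\dot w$ maps isomorphically onto $C_w$.
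\item The map $LG\to\Fl_\f$ has sections Nisnevich locally, and $\pi_\f\colon\Fl\to\Fl_\f$ is a perfectly proper fibration. For $v$ minimal in $vW_\f$, the preimage of $C_v$ is $C_v\times\calP_\f/\calB$. Its cells are the $C_{vu}=C_v\times C_u$ with $u\in W_\f$.
\item Each $\calP_\f$-orbit $\iota_w\colon O_w\to\Fl_\f$, for $w\in W_\f\bsl W/W_\f$, contains a dense open cell $C$. The translates $\dot uC$ with $u\in W_\f$ cover $O_w$.
\end{enumerate}
\end{lemm}

\begin{proof}
The successive quotients of the congruence subgroups of $\calP_\f$ are perfected vector groups \cite[Lemma~2.1]{BC}, and torsors under these are trivial on affine schemes. This gives i).

Part ii) and the description of the cells in iii) are proved as in \cite[\S4.1]{RS2}; see \cite[\S2]{BC} for the family. On points with values in perfect fields, they are the Bruhat decomposition. The Demazure map for a reduced word of $w$ is perfectly proper and universally bijective over $C_w$, hence an isomorphism there.

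On an affine open subscheme of a Schubert variety, the torsor $LG\to\Fl_\f$ is trivial as soon as the induced torsor under the perfection of $\calG_\f\otimes k$ is trivial. That torsor is trivial over every residue field by ii). By smoothness it is trivial over every henselization. This proves iii).

For iv), choose $w$ minimal in its double coset, and let $w_\f$ be the longest element of $W_\f$. The translates of the big cell cover $\calP_\f/\calB$, and $\calB w_\f\calB w\calB=\calB w_\f w\calB$. So $C=C_{w_\f w}$ works.
\end{proof}

We write $Z_w$ for the closure of $O_w$.

\subsection{Cellular motives}
Let $Z\subset\Fl_\f$ be a finite closed union of cells. A motive on $Z$ is \emph{cellular} if its restriction to each cell is Tate. The category $\DTM_\cell(Z)$ of these motives is generated by the compact objects $j_{w!}\Z(n)$. By Lemmas \ref{lemm:line} ii) and \ref{lemm:geometry} iii), both $\pi_\f^*$ and $\pi_{\f*}$ preserve cellular motives.

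\begin{lemm}\label{lemm:costandard}
\begin{enumerate}
\item If $Y\subset\Fl$ is a finite closed union of cells, then $Y\to\pi_\f(Y)$ is $p$-acyclic.
\item For $N\in\DTM(k)$, the motive $j_{w*}N$ on $\Fl_\f$ is cellular. For $S=\A^1$, its formation commutes with restriction to $0$ and $1$. The $j_{w*}\Z(n)$ with $C_w\subset Z$ generate $\DTM_\cell(Z)$.
\item For $N\in\DM(k)_\tor$, the map $N_{\overline{C_w}}\to j_{w*}N$ is an isomorphism.
\end{enumerate}
\end{lemm}

\begin{proof}
Over a cell of $\pi_\f(Y)$, the scheme $Y$ is the product of that cell with a non-empty closed union of Bruhat cells. So i) follows from Lemma \ref{lemm:acyclic}.

Every cell of $\Fl_\f$ is the isomorphic image of a cell of $\Fl$. Applying $\pi_{\f*}$ and using i), we reduce ii) and iii) to the case of $\Fl$. We argue by induction on $\ell(w)$; the case of length zero is clear.

Let $w=vs>v$ for a simple reflection $s$. Let $\pi=\pi_s$ be the corresponding $\PP^1$-fibration. Put $X=C_v\sqcup C_w=\pi^{-1}\pi(C_v)$, with inclusion $e\colon X\to\Fl$. The pair $(X,C_w)$ is isomorphic to $(\PP^1,\A^1)\times C_v$, and $e_*N_X=\pi^*\pi_*j_{v*}N$ by Lemma \ref{lemm:basechange} ii). Applying $e_*$ to the sequence of Lemma \ref{lemm:line} iii) gives a fibre sequence
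\[
j_{v*}N^\dagger\to\pi^*\pi_*j_{v*}N\to j_{w*}N .
\]
If $N$ is Tate, the first two terms are cellular and commute with restriction to the fibres, by induction and Lemma \ref{lemm:basechange} i). So the same holds for the third. The last assertion of ii) follows by induction on the support, since the cone of $j_{w!}\Z\to j_{w*}\Z$ is cellular and supported on smaller cells.

If $N$ is $p$-torsion, then $N^\dagger=0$. By induction and i), the middle term is $\pi^*N_{\pi(\overline{C_v})}=N_{\overline{C_w}}$. This proves iii).
\end{proof}

\subsection{Equivariant motives and convolution}
Write $\calP=\calP_\f$, and let $Z\subset\Fl_\f$ be a finite closed union of $\calP$-orbits. Define
\[
\DM(\calP\bsl Z)=\lim_{[n]}\DM(\calP^n\times_SZ),
\]
using $*$-pullbacks in the bar construction. Let $\DM(\Hk_\f)$ be the union of these categories over all $Z$. The face maps are fibrations, so pushforward along an equivariant map commutes with forgetting equivariance.

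After inverting $p$, this agrees with the definition by $!$-pullbacks in \cite{RS2,CvdHS}. Indeed, by homotopy invariance $\calP$ can be replaced by a finite-dimensional quotient, and relative purity then applies to a smooth model of it.

For $M\in\DM(\calP\bsl Z)$ and $M'\in\DM(\calP\bsl Z')$, let $\widetilde Z\subset LG$ be the preimage of $Z$. By Lemma \ref{lemm:geometry} iii), the pullback of $M\boxtimes M'$ to $\widetilde Z\times_SZ'$ descends to an equivariant motive $M\mathbin{\widetilde\boxtimes}M'$ on $Z\xtw Z'=\widetilde Z\times^\calP Z'$. The multiplication map $m$ from $Z\xtw Z'$ to $\Fl_\f$ is perfectly proper, and we put
\[
M\star M'=m_*(M\mathbin{\widetilde\boxtimes}M').
\]
As in \cite[\S3]{RS1}, base change and the projection formula make $\star$ a monoidal structure on the homotopy category of $\DM(\Hk_\f)$. It is $\DM(k)$-linear in each variable and commutes with restriction to the fibres $0$ and $1$.

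The image of $Z_v\xtw Z_w$ under $m$ is $Z_{v*w}$, where $*$ is the Demazure product. For $\Gr$, the orbits are indexed by dominant cocharacters and $\lambda*\mu=\lambda+\mu$. In this case $m^{-1}(O_{\lambda+\mu})$ lies in $O_\lambda\xtw O_\mu$ and maps isomorphically onto $O_{\lambda+\mu}$.

\begin{lemm}\label{lemm:convcell}
If the underlying motives of $M$ and $M'$ are cellular, so is that of $M\star M'$.
\end{lemm}

\begin{proof}
The underlying motive of $M\star M'$ depends only on the underlying motive of $M$, compatibly with colimits. So we may replace $M$ by $j_{v!}\Z$. Since $C_v$ lifts to $LG$, the result now depends only on the underlying motive of $M'$, which we replace by $j_{w!}\Z$. Here $v$ and $w$ are minimal coset representatives.

We are left with the $!$-pushforward of $\Z$ along the multiplication map $U_v\dot v\times U_w\dot w\to\Fl_\f$. Choose a reduced expression $w=\tau s_1\cdots s_n$ with $\ell(\tau)=0$. The motive in question is
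\[
\pi_{\f*}\theta_{s_n}\cdots\theta_{s_1}j_{v\tau!}\Z,\qquad\theta_s=\fib(\pi_s^*\pi_{s*}\to\mathrm{id}),
\]
because $\theta_s$ is right convolution with $j_{s!}\Z$ on $\Fl$. All these functors preserve cellular motives.
\end{proof}

\subsection{Torsion motives}
Let $S$ be one of the points $0$ and $1$. Let $\Sigma$ be the finite poset of $\calP$-orbits in $Z$.

\begin{theo}\label{theo:torsion}
\begin{enumerate}
\item Let $M,M'\in\DM(\calP\bsl Z)$, with $M'$ $p$-torsion. Then forgetting equivariance induces an equivalence on $\map(M,M')$.
\item For $N\in\DM(k)_\tor$, we have $\iota_{w*}N=N_{Z_w}$, and the pushforward of $N_{O_w}$ to $\Spec k$ is $N$. Every $M\in\DM(\calP\bsl Z)_\tor$ is constant on each orbit. There is an equivalence
\[
\Gamma\colon\DM(\calP\bsl Z)_\tor\xrightarrow{\ \simeq\ }\Fun(\Sigma,\DM(k)_\tor)
\]
which sends $N_{Z_w}$ to the functor with value $N$ on $\{v\le w\}$ and $0$ elsewhere.
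\item For $N,N'\in\DM(k)_\tor$, there is a natural isomorphism $N_{Z_v}\star N'_{Z_w}\cong(N\otimes N')_{Z_{v*w}}$.
\end{enumerate}
\end{theo}

\begin{proof}
i) The mapping spectrum is the limit of the mapping spectra on the schemes $\calP^n\times Z$. Each vertex map $\calP^n\times Z\to Z$ is isomorphic to the projection, which is $p$-acyclic by Lemmas \ref{lemm:geometry} i) and \ref{lemm:acyclic}. So the cosimplicial diagram is constant.

ii) Let $j\colon C\to O_w$ be the open cell. Lemma \ref{lemm:costandard} iii) shows that $j_*N=N_{O_w}$ and that $\iota_{w*}N=N_{Z_w}$. As $C$ is an affine space, $N_{O_w}$ pushes forward to $N$. In particular, $N\mapsto N_{O_w}$ is fully faithful on $p$-torsion motives.

Let $M$ be equivariant and $p$-torsion. By Lemma \ref{lemm:geometry} ii), its restriction to $C$ is a constant motive $N_C$. So are its restrictions to the translates $\dot uC$, which cover $O_w$. Hence $M|_{O_w}\to j_*j^*M$ is Zariski locally the isomorphism $N_{O_w}\to j_*N$. Thus $M|_{O_w}\cong N_{O_w}$. By i) and localization, the objects $N_{Z_w}$ generate $\DM(\calP\bsl Z)_\tor$ under finite limits and colimits.

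Let $Z_{\ge v}\subset Z$ be the open union of the orbits $O_w$ with $w\geq v$. Define $\Gamma(M)(v)$ as the pushforward of $M|_{Z_{\ge v}}$ to $\Spec k$. Then $\Gamma(\iota_{w*}N)(v)$ is $N$ if $v\le w$, and $0$ otherwise. So $\Gamma(\iota_{w*}N)$ is the right Kan extension of $N$ from $\{w\}$. These objects generate the target under finite limits and colimits.

It remains to compare mapping spectra. By adjunction, $\map(N_{Z_w},\iota_{v*}N')$ is $\map(N,N')$ if $v\le w$, and $0$ otherwise. The same holds for the two Kan extensions. Both identifications are given by evaluation at $v$, so $\Gamma$ is an equivalence.

iii) It suffices to show that $m\colon Z_v\xtw Z_w\to Z_{v*w}$ is $p$-acyclic. For any word $\underline x$ in simple reflections and elements of length zero, let $D_{\underline x}\to\Fl$ be the associated Demazure variety, and let $Y_{\underline x}$ be its image.

We claim that $D_{\underline x}\to Y_{\underline x}$ is $p$-acyclic. Appending an element of length zero only translates the map. Appending $s$ gives the base change of the composite $D_{\underline x}\to Y_{\underline x}\to\pi_s(Y_{\underline x})$ along $\pi_s$. So the claim follows by induction from Lemma \ref{lemm:costandard} i). By the same lemma, $D_{\underline x}\to\pi_\f(Y_{\underline x})$ is $p$-acyclic.

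Choose reduced words $\underline v$ and $\underline w$ for the longest representatives of $v$ and $w$. The map $D_{\underline v\,\underline w}\to Z_v\xtw Z_w$ factors through $D_{\underline v}\xtw Z_w$. The first step is locally a base change of $D_{\underline w}\to Z_w$, and the second is a base change of $D_{\underline v}\to Z_v$. So this map is $p$-acyclic. Its composite with $m$ is $p$-acyclic as well, and hence so is $m$.
\end{proof}

\begin{rema}
Theorem \ref{theo:torsion} holds for modules over any commutative ring spectrum in $\SH(k)$, including the sphere. The only property special to motivic cohomology that we used is that the $p$-th power map acts by $p$ in Lemma \ref{lemm:line}. In general it acts by an element of rank $p$ in the Grothendieck--Witt ring of $k$. As $k$ is finite, this element differs from $p$ by a nilpotent, so the colimit is unchanged. The degeneration at $p$ therefore cannot be avoided by choosing another motivic cohomology theory.
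\end{rema}

\section{Stratified Tate motives}

From now on we work with $\Gr$ and write $\Hk$ for its quotient by $L^+G$. Let $Z$ be a finite closed union of orbits $O_\mu$. The orbit $O_\mu$ has relative dimension $d_\mu=\langle2\rho,\mu\rangle$, and $d_\mu-d_\lambda\geq2$ for $\lambda<\mu$.

A motive on $Z$ is \emph{stratified Tate} if its restrictions to the orbits are Tate. These motives form the subcategory $\DTM(Z)\subset\DTM_\cell(Z)$ generated by the $\iota_{\mu!}\Z(n)$. The stratification is \emph{Whitney--Tate} if every $\iota_{\mu*}\Z$ is stratified Tate. We define $\DTM(L^+G\bsl Z)$ and $\DTM(\Hk)$ by imposing this condition on the underlying motive. Let $\epsilon$ be the structural map of $Z$.

\subsection{Equal characteristic}
Let $\Gr^\flat$ and $\Hk^\flat$ be the usual, non-perfect, power series versions over $k$. The Hopf algebra of $\hG$ over $\Z$ is graded by the adjoint action of $\rho$, and hence defines a Hopf algebra in $\MTM(k)$. Its comodules are graded by the weights $X^*(\widehat T)=X_*(T)$. Let $\Rep_{\hG}(\MTM(k))$ be the category of comodules with finitely many weights. Its rational objects are the representations of $\hG_1$ over $\Q$ with finitely many $\widehat T$-weights.

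We use the following known results.

\begin{theo}[{\cite{CvdHS}; for iv), \cite[\S5]{RS1}}]\label{theo:flat}
\begin{enumerate}
\item With $\Z$-coefficients, the stratification of $\Gr^\flat$ is Whitney--Tate, and convolution preserves $\DTM(\Hk^\flat)$.
\item The objects $\iota_{\mu!}\Z(n)[d_\mu]$ generate a t-structure on $\DTM(\Gr^\flat)$. It lifts to $\DTM(\Hk^\flat)$, and convolution is right t-exact.
\item The functor $\omega=\bigoplus_i\rH^i\epsilon_*$ lifts to an equivalence $\MTM(\Hk^\flat)\simeq\Rep_{\hG}(\MTM(k))$, which is monoidal for the truncated convolution. The summand $\rH^i\epsilon_*$ is the sum of the weight spaces with $\langle2\rho,\nu\rangle=i$.
\item The forgetful functor $\MTM(\Hk^\flat)_\Q\to\MTM(\Gr^\flat)_\Q$ is an equivalence of semisimple categories, and rational convolution is t-exact. The simple objects are the intersection motives $\IC_\mu(n)$, with endomorphism ring $\Q$. The representation $V_\mu=\omega(\IC_\mu)$ is irreducible of highest weight $\mu$. For $\lambda<\mu$, the motive $\iota_\lambda^*\IC_\mu$ lies in degrees $\le-2$.
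\end{enumerate}
\end{theo}

In \cite{CvdHS} the support need not be quasi-compact. Since the weight spaces are the constant terms, quasi-compact support corresponds to having finitely many weights. The last assertion of iv) is parity vanishing.

\subsection{Comparison of the fibres}
In this subsection $S=\A^1$, and a subscript $x\in\{0,1\}$ denotes the fibre at $x$. By \cite{EK}, pullback from $\Hk^\flat$ to $\Hk_0$ is an equivalence after inverting $p$. It is compatible with pullbacks, pushforwards and convolution.

\begin{theo}\label{theo:comparison}
For $x\in\{0,1\}$, restriction induces equivalences
\[
\DTM(Z)\simeq\DTM(Z_x),\qquad\DTM(\Hk)\simeq\DTM(\Hk_x).
\]
Over $\A^1$ and on both fibres, the stratification is Whitney--Tate and convolution preserves stratified Tate motives. The resulting equivalence $\DTM(\Hk_0)\simeq\DTM(\Hk_1)$ is monoidal and commutes with $\iota_\mu^*$, $\iota_{\mu!}$ and $\epsilon_*$.
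\end{theo}

\begin{proof}
By Lemma \ref{lemm:geometry} i), the $n$-th term of the bar construction is $Y\times Z$, where $Y$ is a power of $G_k^{\mathrm{perf}}\times\A^\infty$. Let $\DTM_\cell(Y\times Z)$ and $\DTM(Y\times Z)$ be generated by pullbacks from the corresponding categories on $Z$. By Lemmas \ref{lemm:basechange} ii) and \ref{lemm:costandard} ii), the first category is generated by the compact objects $j_{v!}\Z(n)$, and also by the $j_{w*}\Z(n)$. Both families commute with $x^*$.

The spectrum $\map(j_{v!}\Z,j_{w*}\Z(n))$ vanishes for $v\ne w$. For $v=w$, it is the motivic cohomology of $Y\times C_w$. By homotopy invariance this is the motivic cohomology of $Y$, and the same is true on the fibre. Since $x^*$ preserves colimits and compact objects, it is an equivalence
\begin{equation}\label{eq:cell}
\DTM_\cell(Y\times Z)\simeq\DTM_\cell(Y\times Z_x).
\end{equation}
It identifies the subcategories generated by the $\iota_{\mu!}\Z(n)$. These subcategories are preserved by the maps in the bar construction, because the orbits are stable under $L^+G$. Passing to the limit gives the equivariant equivalence.

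We next prove a criterion. Let $M\in\DM(L^+G\bsl Z)$ be cellular, and suppose that $(0^*M)\ip$ is stratified Tate. By Theorem \ref{theo:torsion} ii), the motive $(0^*M)/p^\infty$ is constant on orbits, and its stalks are Tate. So $0^*M$ is stratified Tate. By \eqref{eq:cell}, $M$ itself is then stratified Tate.

For $M,M'\in\DTM(\Hk)$, the criterion applies to $M\star M'$, by Lemma \ref{lemm:convcell} and Theorem \ref{theo:flat} i). Now consider $\iota_{\mu*}\Z$. The motive $\Z_{Z_\mu}$ lies in the category generated by the $j_{w*}\Z(n)$ with $C_w\subset Z_\mu$. The functor $\iota_{\mu*}\iota_\mu^*$ either fixes or kills each of these. So $\iota_{\mu*}\Z$ is cellular and commutes with $x^*$, and the criterion applies to it as well.

Restricting gives the assertions on the fibres. The compatibilities follow from base change, together with $\DTM(\A^1)=\DTM(k)$.
\end{proof}

\subsection{The motivic t-structure}
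From now on we work on the Witt vector fibre $x=1$ and drop the subscript. By Theorem \ref{theo:comparison}, all of Theorem \ref{theo:flat} holds for $\DTM(\Hk)\ip$.

The compact objects $\iota_{\mu!}\Z(n)[d_\mu]$ generate a t-structure on $\DTM(Z)$, by \cite[Proposition~1.4.4.11]{Lur}. It is glued from the t-structures on the orbits, and closed embeddings are t-exact. It is compatible with filtered colimits, so tensoring with $\Z\ip$, $\Zp$ or $\Q$ is t-exact.

\begin{prop}\label{prop:t}
There is a t-structure on $\DTM(\Hk)$ for which the forgetful functor to $\DTM(\Gr)$ is t-exact. Its heart satisfies
\begin{equation}\label{eq:fracture}
\MTM(\Hk)\simeq\MTM(\Hk)\ip\times_{\MTM(\Hk)_\Q}\MTM(\Hk)_{(p)}.
\end{equation}
The forgetful functor $\MTM(\Hk)_{(p)}\to\MTM(\Gr)_{(p)}$ is an equivalence.
\end{prop}

\begin{proof}
The $p$-torsion Tate motives on $O_\mu$ are generated under shifts and colimits by the $\Z/p(n)$. By the full faithfulness of $N\mapsto N_{O_\mu}$, they are all constant. Hence every object of $\DTM(Z)_\tor$ is a finite extension of objects $\iota_{\mu*}N$ with $N\in\DTM(k)_\tor$. By Theorem \ref{theo:torsion} i), it is equivariant, and Lemma \ref{lemm:gluing} applies to the forgetful functor:
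\[
\DTM(L^+G\bsl Z)\simeq\DTM(L^+G\bsl Z)\ip\times_{\DTM(Z)\ip}\DTM(Z).
\]
Both functors in the fibre product are t-exact, so it carries the required t-structure. On $p$-local objects of the hearts, the first functor becomes the equivalence of Theorem \ref{theo:flat} iv). This proves the last assertion. Finally, \eqref{eq:fracture} follows from Lemma \ref{lemm:gluing} applied to $-\otimes\Zp$.
\end{proof}

The decomposition \eqref{eq:fracture} also holds for $\MTM(k)$, by the same argument.

\section{The integral motivic Satake equivalence}

For $E\in\MTM(k)$, recall that $E_{(p)}=E\otimes\Zp$ is just a graded $\Zp$-module.

\begin{defi}\label{defi:div}
A \emph{divisible representation} of $\hG$ consists of the following data:
\begin{enumerate}
\item a finite direct sum $E=\bigoplus_{\nu\in X_*(T)}E_\nu$ in $\MTM(k)$;
\item a representation of $\hG$ on $E\ip$ whose weight spaces are the $E_\nu\ip$;
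\item a submodule $E^+\subset E_{(p)}$, homogeneous for both gradings, which maps isomorphically onto $\hn E_\Q\subset E_\Q$ and contains $E_{\nu,(p)}$ for every $\nu\notin X_*(T)^-$.
\end{enumerate}
Morphisms respect all these data. The resulting category is denoted by $\Rep^\dv_{\hG}(\MTM(k))$.
\end{defi}

The submodule $E^+$ is a $\Q$-vector space, hence a direct summand of $E_{(p)}$. It follows that
\[
E^+\otimes E'+E\otimes E'^+\subset(E\otimes E')_{(p)}
\]
is a $\Q$-vector space. Its image in $(E\otimes E')_\Q$ contains $\hn(E\otimes E')_\Q$, and we define $(E\otimes E')^+$ as the preimage of the latter in it. The condition on weights is preserved, since a sum of antidominant weights is antidominant. The same description applies to three factors. So divisible representations form a symmetric monoidal category, with the constraints of $\MTM(k)$.

\begin{theo}\label{theo:main}
The truncated convolution $\rH^0(-\star-)$ is a monoidal structure on $\MTM(\Hk)$. The functor $\omega=\bigoplus_i\rH^i\epsilon_*$ lifts to a monoidal equivalence
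\[
\MTM(\Hk)\xrightarrow{\ \simeq\ }\Rep^\dv_{\hG}\big(\MTM(k)\big).
\]
\end{theo}

We already know this after inverting $p$, where $E^+$ carries no information. By \eqref{eq:fracture}, it remains to treat $p$-local objects. We first determine the abelian category, then the fibre functor, and finally the tensor structure.

\subsection{The abelian category at $p$}
The restriction of $\IC_\mu$ to $O_\mu$ is $\Q[d_\mu]$. By adjunction, the projection $\Q\to\Q/\Zp=\Z/p^\infty$ gives a map which we use to define
\[
I_\mu=\fib\big(\IC_\mu\to\iota_{\mu*}\Z/p^\infty[d_\mu]\big)\in\DTM(\Hk)_{(p)}.
\]
This motive restricts to $\Zp[d_\mu]$ on $O_\mu$. For $L\in\DTM(k)_{(p)}$, Theorem \ref{theo:torsion} ii) gives
\begin{equation}\label{eq:I}
I_\mu\otimes L=\begin{cases}\IC_\mu\otimes L&\text{if $L$ is rational,}\\ L_{Z_\mu}[d_\mu]=\iota_{\mu*}L[d_\mu]&\text{if $L$ is $p$-torsion.}\end{cases}
\end{equation}

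\begin{lemm}\label{lemm:stalk}
For $\lambda\neq\mu$, the motive $\iota_\lambda^*I_\mu$ lies in degrees $\le-2$.
\end{lemm}

\begin{proof}
We may assume $\lambda<\mu$. The constant motive $\Q[d_\mu]$ on the boundary $Z_\mu\smallsetminus O_\mu$ lies in degrees $\le-2$. So the identity on $O_\mu$ extends to a map
\[
c\colon\Q_{Z_\mu}[d_\mu]\to\IC_\mu.
\]
Its composite with the map to $\iota_{\mu*}\Z/p^\infty[d_\mu]=(\Z/p^\infty)_{Z_\mu}[d_\mu]$ is the projection, as can be checked on $O_\mu$. Hence there is a fibre sequence
\[
(\Zp)_{Z_\mu}[d_\mu]\to I_\mu\to\mathrm{cone}(c).
\]
On $O_\lambda$, both outer terms lie in degrees $\le-2$, by $d_\mu-d_\lambda\ge2$ and Theorem \ref{theo:flat} iv).
\end{proof}

Let $\mathcal A$ be the category of families $L=(L_\mu)$ of graded $\Zp$-modules, indexed by the dominant cocharacters, with almost all $L_\mu$ zero.

\begin{prop}\label{prop:local}
The functor $\Phi(L)=\bigoplus_\mu I_\mu\otimes L_\mu$ is an equivalence $\mathcal A\simeq\MTM(\Hk)_{(p)}$.
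\end{prop}

\begin{proof}
By Proposition \ref{prop:t}, we may forget equivariance. The formula for $\Phi$ makes sense for complexes. We use the following d\'evissage: every module is an extension of a torsion-free module by a torsion module, and every torsion-free module is the kernel of a surjection from a rational module onto a torsion module.

\emph{Exactness.} By Lemma \ref{lemm:stalk}, $I_\mu$ is connective, so $\Phi$ is right t-exact. To see that $\Phi(L)$ is coconnective for $L\in\mathcal A$, we may assume that $L$ is rational or torsion. The rational case is clear from \eqref{eq:I}. In the torsion case,
\[
\Hom\big(\iota_{\lambda!}\Z(n)[d_\lambda+i],\iota_{\mu*}L_\mu[d_\mu]\big)
\]
vanishes for $\lambda\neq\mu$. For $\lambda=\mu$, it equals $\Hom_k(\Z(n)[i],L_\mu)$ by Theorem \ref{theo:torsion} ii), and this vanishes for $i>0$. So $\Phi$ is t-exact.

\emph{Morphisms and extensions.} For $L,L'\in\mathcal A$, let $Q(L')$ be the cofibre of $\map(L,L')\to\map(\Phi L,\Phi L')$. We claim that $\pi_iQ(L')=0$ for $i\ge-1$. This property is stable under extensions and kernels of surjections in $L'$. So again $L'$ may be taken rational or torsion.

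If $L'$ is rational, we may rationalize $L$ too, and the claim is the semisimplicity in Theorem \ref{theo:flat} iv). Let $L'$ be torsion. We may assume that $L$ and $L'$ are concentrated at $\lambda$ and $\mu$, respectively. By \eqref{eq:I},
\[
\map(\Phi L,\Phi L')=\map_{O_\mu}\big(\iota_\mu^*I_\lambda\otimes L,\;L'[d_\mu]\big).
\]
If $\lambda=\mu$, this is $\map(L,L')$ by Theorem \ref{theo:torsion} ii). If $\lambda\neq\mu$, its homotopy groups vanish in degrees $\geq-1$ by Lemma \ref{lemm:stalk}, while $\map(L,L')=0$. This proves the claim.

Thus $\Phi$ is bijective on $\Hom$ and $\Ext^1$. Its image in the heart is therefore closed under kernels, cokernels and extensions.

\emph{Essential surjectivity.} The image contains all rational objects of the heart. Every $p$-torsion stratified Tate motive is a finite extension of objects $\iota_{\mu*}N=I_\mu\otimes N[-d_\mu]$ with $N\in\DTM(k)_\tor$. So all its cohomology objects lie in the image. For a general $p$-local $M$ in the heart, conclude with the exact sequence
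\[
0\to\rH^{-1}(M/p^\infty)\to M\to M_\Q\to\rH^0(M/p^\infty)\to0.\qedhere
\]
\end{proof}

\subsection{The fibre functor}
By Theorem \ref{theo:flat} iii), $\rH^{-d_\mu}\epsilon_*\IC_\mu$ is the lowest weight line of $V_\mu$. The remaining cohomology lies in higher degrees and adds up to $\hn V_\mu$. Let $v_\mu$ be the lowest weight vector which restricts to $1$ on $O_\mu$; it is the image of $1$ under the map $c$ above.

By Theorem \ref{theo:torsion} ii), $\epsilon_*I_\mu$ is the fibre of the map $\epsilon_*\IC_\mu\to\Z/p^\infty[d_\mu]$. On $\Q v_\mu$, this map is the projection. Therefore
\begin{equation}\label{eq:lattice}
\omega(I_\mu)=\calV_\mu:=\Zp v_\mu\oplus\hn V_\mu\subset V_\mu.
\end{equation}
This module is flat, so $\omega(\Phi L)=\bigoplus_\mu\calV_\mu\otimes L_\mu$. We give it the weight grading of the $\calV_\mu$ and the submodule $\bigoplus_\mu\hn V_\mu\otimes L_\mu$. This makes $\omega(\Phi L)$ a divisible representation.

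\begin{lemm}\label{lemm:localequiv}
The functor $\omega$ is an equivalence from $\MTM(\Hk)_{(p)}$ to the category of $p$-local divisible representations.
\end{lemm}

\begin{proof}
For a $p$-local divisible representation $E$, the quotient $E/E^+$ has antidominant weights. We regard it as an object of $\mathcal A$ through $\mu\mapsto w_0\mu$, where $w_0$ is the longest element of the finite Weyl group. We have
\[
E=E_\Q\times_{E_\Q/\hn E_\Q}E/E^+ .
\]
By highest weight theory, $V\mapsto V/\hn V$ is an equivalence from rational representations to the rational objects of $\mathcal A$. So $E\mapsto E/E^+$ is an equivalence onto $\mathcal A$. Its composite with $\omega\circ\Phi$ is the identity, and we conclude by Proposition \ref{prop:local}.
\end{proof}

\subsection{The tensor structure}
On rational objects, $\omega$ has the monoidal structure of Theorem \ref{theo:flat} iii). We check that it respects the submodules \eqref{eq:lattice}.

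\begin{lemm}\label{lemm:tensor}
Put $\nu=\lambda+\mu$. Then $I_\lambda\star I_\mu\cong I_\nu\oplus M$, where $M$ is a rational object of the heart supported on $Z_\nu\smallsetminus O_\nu$. The isomorphism $V_\lambda\otimes V_\mu\cong\omega(\IC_\lambda\star\IC_\mu)$ maps $\calV_\lambda\otimes\calV_\mu$ onto $\omega(I_\lambda\star I_\mu)$.
\end{lemm}

\begin{proof}
Consider the fibre sequence
\[
I_\lambda\star I_\mu\to\IC_\lambda\star\IC_\mu\to(I_\lambda\star I_\mu)/p^\infty .
\]
The middle term is $\IC_\nu\oplus M$, with $M$ as in the statement. By \eqref{eq:I} and Theorem \ref{theo:torsion} iii), the last term is $\iota_{\nu*}\Z/p^\infty[d_\nu]$. So the second map is determined by its restriction to $O_\nu$. There $I_\lambda\star I_\mu$ is $\Zp[d_\nu]$, because $m$ is an isomorphism over $O_\nu$. Hence the fibre is $I_\nu\oplus M$.

Both $\calV_\lambda\otimes\calV_\mu$ and $\omega(I_\lambda\star I_\mu)$ thus contain all rational weight spaces except the lowest. They meet the lowest one in $\Zp(v_\lambda\otimes v_\mu)$ and in $\Zp v_\nu$, respectively. It remains to show that $v_\lambda\otimes v_\mu\in\Zp^\times v_\nu$.

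This is a statement about rational motives and their trivializations on open orbits. By Theorem \ref{theo:comparison}, we may check it on $\Gr^\flat$. There we can use that the monoidal structure of $\omega$ is defined over $\Z$.

Let $A\in\MTM(\Hk^\flat)_{(p)}$ be supported on $Z^\flat_\kappa$, with restriction $\Zp[d_\kappa]$ to $O^\flat_\kappa$. For $\kappa'<\kappa$, the motive $\epsilon_*\iota_{\kappa'*}\iota_{\kappa'}^!A$ lies in degrees $\geq-d_{\kappa'}\ge-d_\kappa+2$, by adjunction. Also, $O^\flat_\kappa$ is an iterated affine bundle over a partial flag variety. So restriction to $O^\flat_\kappa$ identifies the lowest degree part $\rH^{-d_\kappa}\epsilon_*A$ of $\omega(A)$ with $\Zp$.

Put $\Delta_\kappa=\rH^0(\iota_{\kappa!}\Zp[d_\kappa])$ on $\Gr^\flat$. Its rationalization is $\IC_\kappa$, by semisimplicity. Apply the previous paragraph to $\Delta_\lambda$, $\Delta_\mu$ and $\rH^0(\Delta_\lambda\star\Delta_\mu)$. In lowest degree, the isomorphism
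\[
\omega(\Delta_\lambda)\otimes\omega(\Delta_\mu)\cong\omega\big(\rH^0(\Delta_\lambda\star\Delta_\mu)\big)
\]
becomes an isomorphism $\Zp v_\lambda\otimes\Zp v_\mu\cong\Zp v_\nu$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We have
\begin{equation}\label{eq:convL}
(I_\lambda\otimes L)\star(I_\mu\otimes L')=(I_\lambda\star I_\mu)\otimes(L\otimes^{\mathbf L}L').
\end{equation}
By Proposition \ref{prop:local} and Lemma \ref{lemm:tensor}, the convolution of two $p$-local objects of the heart therefore lies in degrees $-1$ and $0$. So convolution is right t-exact on bounded $p$-local objects. It is also right t-exact after inverting $p$.

The two localizations are t-exact and jointly conservative. Hence, for $M,M',M''$ in the heart, $M\star M'$ is connective, and
\[
\rH^0(\rH^0(M\star M')\star M'')=\rH^0(M\star M'\star M'')=\rH^0(M\star\rH^0(M'\star M'')).
\]
So the truncated convolution is a monoidal structure, and \eqref{eq:fracture} is a monoidal equivalence.

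Let $M,M'\in\MTM(\Hk)_{(p)}$ be torsion-free, that is, of the form $\Phi L$ with $L$ flat. By \eqref{eq:convL} and Lemma \ref{lemm:tensor}, $M\star M'$ is a torsion-free object of the heart. Moreover, the rational monoidal structure restricts to an isomorphism
\[
\omega(M)\otimes\omega(M')\cong\omega(M\star M').
\]
It respects the submodules $E^+$, since in the torsion-free case these are determined by $E_\Q$. It is natural and compatible with associativity and units, since rationalization is faithful on torsion-free objects.

The bifunctors $\omega(M)\otimes\omega(M')$ and $\omega(\rH^0(M\star M'))$ are right exact in each variable. By Proposition \ref{prop:local}, there are enough projectives, and they are torsion-free. So the isomorphism and its compatibilities extend uniquely to all $p$-local objects. The equivalence of Lemma \ref{lemm:localequiv} is therefore monoidal.

On rational objects, it agrees with the monoidal equivalence $\MTM(\Hk)\ip\simeq\Rep_{\hG}(\MTM(k))\ip$. By \eqref{eq:fracture} for $\MTM(k)$, the category $\Rep_{\hG}^\dv(\MTM(k))$ is the monoidal fibre product of its $\Z\ip$-local and $p$-local parts over its rational part. The theorem follows by gluing along \eqref{eq:fracture}.
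\end{proof}

\subsection{Arbitrary coefficients}
For a commutative ring $\Lambda$, let $\MTM(\Hk;\Lambda)$ and $\MTM(k;\Lambda)$ be the categories of $\Lambda$-module objects in the respective hearts, with tensor products taken over $\Lambda$. Theorem \ref{theo:main} identifies $\MTM(\Hk;\Lambda)$ with the category of $\Lambda$-modules in divisible representations.

\begin{coro}\label{coro:coefficients}
\begin{enumerate}
\item If $p\in\Lambda^\times$, there is a monoidal equivalence $\MTM(\Hk;\Lambda)\simeq\Rep_{\hG}(\MTM(k;\Lambda))$.
\item If $p$ is nilpotent in $\Lambda$, then $\MTM(\Hk;\Lambda)$ is monoidally equivalent to the category of $(X_*(T)^-\times\Z)$-graded $\Lambda$-modules supported on finitely many cocharacters. The motive $\Lambda_{Z_\mu}[d_\mu]$ corresponds to $\Lambda$ placed in degree $(w_0\mu,0)$.
\item If $G$ is not a torus and $p\notin\Lambda^\times$, there is no $\Lambda$-linear monoidal equivalence as in \textup{i)}.
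\end{enumerate}
\end{coro}

\begin{proof}
If $p$ acts invertibly on $E$, then $E^+=\hn E_\Q$ is no additional datum. If $E$ is $p$-torsion, then $E\ip=0$ and $E^+=0$, so only the condition on weights remains. Together with \eqref{eq:I} and \eqref{eq:lattice}, this proves i) and ii).

For iii), choose a maximal ideal $\mathfrak m\subset\Lambda$ containing $p$. An equivalence as in i) would restrict to the objects killed by $\mathfrak m$. So we may assume that $\Lambda$ is a field of characteristic $p$. The right hand side then consists of representations of $\hG_1$ over $\Lambda$, and all its simple objects are dualizable. Since $G$ is not a torus, there is an antidominant $\nu$ such that $-\nu$ is not antidominant. By ii), the simple object of degree $(\nu,0)$ on the left hand side has no dual.
\end{proof}

\begin{rema}
For $\Lambda=\overline\Q$, part i) gives \eqref{eq:RS} on objects with quasi-compact support, and hence on all objects by passing to filtered colimits. For $\Lambda=\F_p$, part ii) shows that the Grothendieck ring of finite length objects is $\Z[X_*(T)^-\times\Z]$. Reducing it modulo $p$ and forgetting Tate twists gives $\F_p[X_*(T)^-]$, the mod $p$ spherical Hecke algebra of $G(K)$ computed in \cite{Her}.
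\end{rema}

\begin{thebibliography}{CvdHS}

\bibitem[Ban]{Ban} K.~Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.

\bibitem[BC]{BC} S.~Bartling and R.~\c{C}ilo\u{g}lu, \emph{Parahoric motivic Hecke categories in equal and mixed characteristic}, arXiv:2609.05123.

\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[Cas]{Cas} R.~Cass, \emph{Perverse $\F_p$-sheaves on the affine Grassmannian}, J. Reine Angew. Math. 785 (2022).

\bibitem[CD]{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CvdHS]{CvdHS} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{The geometric Satake equivalence for integral motives}, Compos. Math. (2025); arXiv:2211.04832.

\bibitem[CX]{CX} R.~Cass and Y.~Xu, \emph{Geometrization of the Satake transform for mod $p$ Hecke algebras}, arXiv:2211.16226.

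\bibitem[DHW]{DHW} C.~Dahlhausen, J.~Hekking and S.~Wolters, \emph{Motivic homotopy theory for perfect schemes}, arXiv:2510.01390.

\bibitem[EK]{EK} E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem[GL]{GL} T.~Geisser and M.~Levine, \emph{The $K$-theory of fields in characteristic $p$}, Invent. Math. 139 (2000).

\bibitem[Her]{Her} F.~Herzig, \emph{A Satake isomorphism in characteristic $p$}, Compos. Math. 147 (2011).

\bibitem[Hoy]{Hoy} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem[Lur]{Lur} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[PZ]{PZ} G.~Pappas and X.~Zhu, \emph{Local models of Shimura varieties and a conjecture of Kottwitz}, Invent. Math. 194 (2013).

\bibitem[RS1]{RS1} T.~Richarz and J.~Scholbach, \emph{The motivic Satake equivalence}, Math. Ann. 380 (2021).

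\bibitem[RS2]{RS2} T.~Richarz and J.~Scholbach, \emph{Tate motives on Witt vector affine flag varieties}, Selecta Math. 27 (2021), article 44.

\bibitem[Sch]{Sch} P.~Scholze, \emph{Geometrization of the local Langlands correspondence, motivically}, preprint, 2025.

\bibitem[Spi]{Spi} M.~Spitzweck, \emph{A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).

\bibitem[SW]{SW} W.~Soergel and M.~Wendt, \emph{Perverse motives and graded derived category $\calO$}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[vdH]{vdH} T.~van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.

\bibitem[Yu]{Yu} J.~Yu, \emph{The integral geometric Satake equivalence in mixed characteristic}, Represent. Theory 26 (2022).

\bibitem[YZ]{YZ} Z.~Yun and X.~Zhu, \emph{Affine Hecke categories in equal and mixed characteristic}, arXiv:2511.10071.

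\bibitem[Zhu]{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
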